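# Completely integrable foliations with an isolated singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ribón proved that a completely integrable holomorphic foliation of codimension q ≥ 2 with an isolated singularity has infinitely many separatrices. We show that such a foliation must be one-dimensional, and that the union of its separatrices contains a complex surface. More generally, every component of the singular set of a completely integrable foliation of dimension p and codimension q has dimension at least min(p,q) − 1, and this is sharp. In particular, the question of Cerveau and Lins Neto on isolated singularities has a negative answer for completely integrable foliations.

## 1. Results

Let F be a germ of holomorphic foliation on (ℂⁿ,0), of dimension p and codimension q = n − p. On a small ball B it is defined by a holomorphic q-form ω whose zero set Sing F has codimension at least 2.

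We call F *completely integrable* if it has meromorphic first integrals f₁,…,f_q with df₁∧…∧df_q ≢ 0. We call F *exact at x* if

ω = u dg₁∧…∧dg_q

for some holomorphic germs u, g₁,…,g_q at x. When Sing F = {0}, a *separatrix* is a leaf in B whose closure contains 0, and Σ denotes the union of 0 and all separatrices.

### Previous results

* Ribón [R, Theorem 1], extending Pinheiro–Reis [PR], proved that a completely integrable germ with q ≥ 2 and an isolated singularity has infinitely many invariant p-dimensional varieties through 0. He also proved a topological version [R, Theorem 2]. He obtained a hypersurface of separatrices in two special cases: q = 2 with holomorphic first integrals, and an isolated separatrix together with a transversality hypothesis.
* Cerveau and Lins Neto [CL, Problem 1] asked whether a foliation with p = q = 2 can have an isolated singularity. They excluded the homogeneous case [CL, Theorem 2]. The question is recorded as open in [R].
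* Malgrange [M] proved exactness when codim Sing F ≥ 3 and ω is a product of holomorphic 1-forms. Complete integrability does not imply the latter hypothesis [R, Introduction].

### New results

The first theorem has exactly the hypotheses of [R, Theorem 1].

**Theorem A.** *Let F be completely integrable, with q ≥ 2 and an isolated singularity at 0. Then:*

1. *p = 1.*
2. *In every small ball, Σ contains a two-dimensional complex submanifold. In particular, there is a continuum of irreducible invariant curves through 0.*

We prove more precisely that either Σ has interior, or the leaves degenerate onto an (n−2)-parameter family of curves through 0 (Proposition 3).

**Theorem B.** *Let F be completely integrable. If dim Sing F ≤ p − 2, then F is exact at 0. In all cases, every irreducible component of Sing F has dimension at least min(p,q) − 1. This bound is attained for all p and q.*

Theorem B follows from a criterion that assumes neither first integrals nor decomposability of ω.

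**Theorem C.** *Let F be any germ of holomorphic foliation of dimension p. Let S be an irreducible invariant analytic germ of dimension p through 0, with dim(S ∩ Sing F) ≤ p − 2. If the leaf S ∖ Sing F has finite holonomy, then F is exact at 0.*

*Consequently, a foliation with p,q ≥ 2 and an isolated singularity has no analytic separatrix with finite holonomy. In particular it has no smooth one.*

Finally we strengthen the topological version. Write B_r for the ball of radius r centred at 0, and B = B_{r₀}. We take the hypothesis of [R, Theorem 2] in the form in which it is used there:

**(H)** Sing F = {0}. For every r ≤ r₀, the leaves of F|B_r are closed in B_r ∖ {0}, and those closed in B_r have finite holonomy.

Completely integrable germs with an isolated singularity satisfy (H) [R, §2]. We also consider the following condition.

**(N)** There are 0 < η < r < r₀ such that two points of B_η joined by a leafwise path in the closed ball B̄_r are also joined by one in B_r.

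Under (H), condition (N) holds whenever the separatrices are transverse to some sphere ∂B_r (see §6).

**Theorem D.** *Assume (H) and q ≥ 2.*

1. *There are uncountably many separatrices.*
2. *If (N) holds, then Σ×Σ has positive Hausdorff measure in real dimension 2(n+p−1). Hence any countable union of analytic sets containing Σ has complex dimension at least (n+p−1)/2.*

For vector fields the last bound is n/2, and it is optimal for every n. I do not know whether (N) can be removed from part 2. The question of Cerveau and Lins Neto for arbitrary foliations is not settled here.

## 2. Tools

Besides basic facts on analytic sets, we use four classical results.

**(Det)** Each component of the zero set of the maximal minors of a holomorphic q×n matrix has codimension at most n − q + 1 [EN].

If F is exact at x, then u is a unit, because Sing F contains no hypersurface. Thus Sing F is the critical set of g near x, and

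> (1) if F is exact at x ∈ Sing F, then dim_x Sing F ≥ q − 1.

This is also the last step of Ribón's proof.

**(St)** Every connected component of the étalé space of the sheaf 𝒪^k over a ball is a Stein manifold, since it is a domain of existence (Cartan–Thullen, Oka). It therefore embeds as a closed submanifold of some ℂ^N [H, §§5.3–5.4].

**(Sh)** Let Z be a closed subset of a complex manifold, with zero (2k−1)-dimensional Hausdorff measure. Then the closure of a purely k-dimensional analytic subset of the complement of Z is analytic (Shiffman [S]).

**(Re)** Reeb stability [CN, Ch. IV], in the following form. Let N be a compact connected domain with smooth boundary in a leaf, and suppose N has finite holonomy. Let K be a closed set disjoint from ∂N.

* Leafwise paths in K that start close enough to a point of N ∩ K stay in any prescribed neighbourhood of N.
* Let x, t ∈ N ∩ K, and let T be a transversal at t. There are finitely many holonomy submersions g: (ℂⁿ,x) → (T,t) with the following property. If x′ near x and t′ ∈ T near t are joined by a leafwise path in K, then t′ = g(x′) for one of them.

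Indeed, the foliation pulls back to a product Ñ × (transversal), where Ñ is the finite holonomy cover of N, and the paths in question lift to this product. If the holonomy is trivial, N itself has a product neighbourhood.

The next lemma is a version of purity of the branch locus. Its proof is the classical derivation argument of Zariski and Lipman.

**Lemma 1.** *Let W be a normal complex space of pure dimension n, and E ⊂ W an analytic subset of codimension at least 2. Let π: W → B and τ: W → ℂ^q be holomorphic. Suppose that on W ∖ E the map π is a local biholomorphism, and τ is a submersion that is constant on the leaves of π\*F. Then F is exact at every point of π(W).*

*Proof.* Fix w ∈ W and embed (W,w) in some ℂ^N. The fields ∂/∂x_i lift through π to W ∖ E. By normality their coefficients extend to W, and then to a neighbourhood of w in ℂ^N. The resulting vector fields D_i preserve the ideal of W, so their flows preserve W. The map

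Φ(s) = exp(s₁D₁)∘…∘exp(s_nD_n)(w)

satisfies π(Φ(s)) = π(w) + s. It therefore embeds (ℂⁿ,0) in the irreducible n-dimensional germ (W,w). Hence Φ is an isomorphism, and π is a local biholomorphism at w.

Put g = τ∘π⁻¹. Outside an analytic set of codimension at least 2 we have ω = u dg₁∧…∧dg_q with u holomorphic. The function u extends by Hartogs' theorem. ∎

## 3. Proof of Theorem C

The idea of using Stein spaces of continuations along leaves goes back to M. Suzuki and Ilyashenko, for foliations by curves.

Shrink B so that S is closed and irreducible in B and the hypotheses hold there. At a regular point of F, the set S is a plaque. Thus L = S ∖ Sing F is a single leaf.

Choose a ∈ L and a germ (u,g) ∈ 𝒪_a^{q+1} with ω = u dg₁∧…∧dg_q. Let 𝒢 → B be the component of the étalé space of 𝒪^{q+1} containing this germ. By the identity theorem, every germ in 𝒢 satisfies the same equation. So it suffices to find a point of 𝒢 over 0.

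In a flow box, g is an invertible germ in the transverse coordinates. Hence g extends along the whole plaque, and so does u, which is determined by g. It follows that (u,g) can be continued along every path in L. Continuation along a loop composes g with a holonomy germ. Since the holonomy is finite, the germs so obtained form a **finite** unramified covering L̃ → L, with a holomorphic map j: L̃ → 𝒢 over B.

By (St), regard 𝒢 as a closed submanifold of ℂ^N. For each coordinate of j, take the elementary symmetric functions of its values on the fibres of L̃ → L. These functions are holomorphic on L. The complement of L in the normalization of S has codimension at least 2, so they extend to the normalization. They are therefore bounded near 0.

A monic polynomial with bounded coefficients has bounded roots, so j is bounded over a neighbourhood of 0. Choose points of L̃ whose projections tend to 0. Their images under j have a limit point in ℂ^N. This point belongs to 𝒢, which is closed, and it lies over 0. Thus F is exact at 0.

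The consequence stated in Theorem C follows from (1). For its last sentence, note that a punctured ball of complex dimension p ≥ 2 is simply connected. ∎

## 4. Proof of Theorem B

Let f = (f₁,…,f_q) be independent meromorphic first integrals on B. We use the following notation.

* B° is the set of regular points of F at which f is a holomorphic submersion. It is a union of leaves, and its complement is a proper analytic set.
* Γ ⊂ B × (ℙ¹)^q is the closure of the graph of f. It is irreducible of dimension n and proper over B.
* A = {y : (0,y) ∈ Γ}. This is a nonempty analytic subset of (ℙ¹)^q.

Part (a) of the next lemma is in [R, §2.2]; we include a short proof.

**Lemma 2.**

*(a) Every leaf has finite holonomy. Leaves in B° have trivial holonomy.*

*(b) There are a disc D, a holomorphic arc c: (D,0) → (B,0) with c(D ∖ {0}) ⊂ B°, and an irreducible analytic set V ⊂ B×D of dimension p+1 with the following properties. Each fibre V_s contains c(s) and has pure dimension p, and V_s ∖ Sing F is a union of leaves. If A ≠ (ℙ¹)^q, we can also arrange that 0 ∉ V_s for s ≠ 0.*

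*Proof.* (a) On a germ of transversal T, the f_j restrict to independent meromorphic germs a_j/b_j, which are preserved by holonomy. So the graph of each holonomy germ lies in the analytic germ

R = {(t,t′) ∈ T×T : a_j(t)b_j(t′) = a_j(t′)b_j(t) for all j}.

At a generic point of such a graph, R is smooth of dimension q. The graph is therefore one of the finitely many irreducible components of R. At a point of B°, the map f|T is injective, so the holonomy is trivial.

(b) Choose a holomorphic arc (c,y): D → Γ with c(0) = 0 and c(s) ∈ B° for s ≠ 0. If A ≠ (ℙ¹)^q, require also that y(s) ∉ A for s ≠ 0. This is possible because the excluded points form a proper analytic subset of Γ.

The set {(x,s) : (x,y(s)) ∈ Γ} is smooth of dimension p+1 at the points (c(s),s) with s ≠ 0. Let V be its irreducible component containing these points. The fibres V_s are hypersurfaces in V, so they have pure dimension p.

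Near the points (c(s),s), vector fields tangent to F are tangent to V. By irreducibility this holds at all smooth points of V outside Sing F × D. Their local flows therefore preserve each V_s ∖ Sing F. ∎

*Proof of Theorem B.* Suppose dim Sing F ≤ p − 2. By Lemma 2, any irreducible component of the germ (V₀,0) satisfies the hypotheses of Theorem C. So F is exact at 0.

Now let Z be any component of Sing F with dim Z ≤ p − 2. Apply the preceding paragraph at a point of Z that lies on no other component. By (1), dim Z ≥ q − 1. This proves the bound.

For sharpness, the product of the radial foliation of ℂ^{q+1} with ℂ^{p−1} has a singular set of dimension p − 1. The foliation defined by (x₁,…,x_{q−1}, x_q²+…+x_n²) has a singular set of dimension q − 1. ∎

Part 1 of Theorem A follows at once. Since Theorem B is local, it also applies to algebraically integrable foliations on smooth complex varieties.

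## 5. Vector fields: proof of Theorem A(2)

Now p = 1 and q = n − 1 ≥ 2. The foliation is defined by a vector field X vanishing only at 0, and by (1) it is not exact at 0.

**Proposition 3.** *At least one of the following holds.*

*(i) Σ contains a nonempty open set.*

*(ii) There is an analytic family (C_t), t ∈ Y₁, of connected invariant curves in a polydisc about 0, with these properties: Y₁ is irreducible of dimension n−1; the map t ↦ C_t is finite-to-one; the generic C_t is a single leaf; and E = {t : 0 ∈ C_t} has dimension n−2.*

*In both cases Σ contains a two-dimensional complex submanifold.*

*Proof.* Suppose first that A = (ℙ¹)^q. Then {0}×A is a hypersurface of Γ. Take a generic point of a component of its preimage in the normalization of Γ. There the normalization is smooth, with local coordinates (σ,y) such that y is the projection to (ℙ¹)^q and the hypersurface is {σ = 0}.

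The projection x(σ,y) to B is generically a local biholomorphism. The curves σ ↦ x(σ,y) are tangent to X and pass through 0. Hence (i) holds.

From now on assume A ≠ (ℙ¹)^q, and take c and V from Lemma 2.

**Step 1. Leaves of fixed degree approaching 0.** Choose linear coordinates (z,w) ∈ ℂ×ℂ^q such that 0 is isolated in V₀ ∩ {z = 0}. After rescaling z, there is a polydisc Q = Δ×Δ′ ⋐ B, with Δ = {|z| < 4}, such that:

* V₀ does not meet Δ̄ × ∂Δ′;
* X(z) does not vanish on (V₀ ∩ Q̄) ∖ {0}.

For small s, the projections V_s ∩ Q → Δ are finite branched coverings of bounded degree.

Take nonzero s_k → 0, and let L_k be the connected component of V_{s_k} ∩ Q containing c(s_k). It is a leaf of F|Q with trivial holonomy. Put T = Q ∩ {z = 1}. After passing to a subsequence, we may assume:

* all L_k have the same degree m over Δ, and are unramified over |z| > 1/2;
* the m points of L_k ∩ T form tuples t^k ∈ T^m converging to some b ∈ (V₀ ∩ T)^m.

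**Step 2. A space of invariant curves.** We adapt the local construction of Barlet's cycle space [B]. For t = (t₁,…,t_m) near b, write the leaf through t_i as a graph w = w_i(z,t_i). These functions are holomorphic on the part |arg z| < 3π of the universal cover of the annulus 1/2 < |z| < 4. Consider the polynomial in (w,ξ) ∈ ℂ^q×ℂ^q

P(t,z; w,ξ) = ∏_{i=1}^m ξ·(w − w_i(z,t_i)).

Let Y be the set of t for which the coefficients of P are single-valued in z and have no negative Laurent terms. These conditions are holomorphic equations on a fixed neighbourhood of b. So Y is analytic, and P extends holomorphically to Y×Δ.

The products ∏ ξ·(w − v_i) form a closed algebraic set, namely Sym^m ℂ^q. The extension of P therefore has this form at every point of Y×Δ. For t ∈ Y put

C_t = {(z,w) : P(t,z; w,ξ) = 0 for all ξ}.

This curve is finite over Δ, and C_t ∩ T = {t₁,…,t_m}. By the maximum principle it lies in Q. Each of its irreducible components contains a piece of one of the graphs w_i, and so is tangent to X. Thus C_t ∖ {0} is smooth and is a union of leaves of F|Q.

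Over the annulus, C_t is an unramified covering. Hence truncating it to |z| ≤ ρ, for 1 ≤ ρ < 4, does not change its number of connected components. For large k we have t^k ∈ Y and C_{t^k} = L_k.

**Step 3. A component of dimension q.** We first prove the following claim.

> (2) Let t ∈ Y have distinct entries. Suppose C_t avoids 0 and consists of ν leaves, all with trivial holonomy. Then Y is smooth of dimension νq at t.

By (Re), each of these leaves has a product neighbourhood over |z| ≤ 3. Moving the ν leaves independently gives a νq-dimensional manifold contained in Y. Conversely, let t′ ∈ Y be near t. The curve C_{t′} contains the leaf through each t′_i, and meets T only at the points t′_i. So t′ lies on that manifold, which proves (2).

Let Y₁ be an irreducible component of Y containing infinitely many t^k. Then b ∈ Y₁, and dim Y₁ = q by (2). The set

E = {t ∈ Y₁ : 0 ∈ C_t}

is a proper analytic subset of Y₁. It contains b, since c(s_k) → 0.

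Near t^k, each projection t ↦ t_i from Y₁ to T is open. So a generic t ∈ Y₁ has distinct entries, all in B°. It also lies outside E and outside the other components of Y. By (2), C_t is then a single leaf.

The compact sets C_t ∩ {|z| ≤ 1} vary continuously with t, and a Hausdorff limit of connected compact sets is connected. Hence C_t is connected for every t ∈ Y₁.

**Step 4. E has codimension one.** Let

U = {(t,x) : t ∈ Y₁, x ∈ C_t, |z(x)| < 2}.

By continuity of roots, U is finite and open over Y₁ × {|z| < 2}. So it has pure dimension n.

Take (t,x) ∈ U with t ∉ E. Then C_t is a single leaf, with finite holonomy by Lemma 2. Apply (Re) with N = C_t ∩ {|z| ≤ 3} and K = {|z| ≤ 2}. For (t′,x′) ∈ U near (t,x), the point x′ is joined to each t′_i by a leafwise path in K. So U is locally contained in finitely many graphs

t′ = (g₁(x′),…,g_m(x′)),

where the g_i are holonomy submersions. Having pure dimension n, it is locally a union of some of these graphs.

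Let W be the normalization of U, and put π(t,x) = x and τ(t,x) = t₁. We have just shown that π and τ have the properties required in Lemma 1 outside the preimage of E. That preimage has dimension dim E + 1. Also 0 ∈ π(W), because b ∈ E.

If dim E ≤ q − 2, Lemma 1 shows that F is exact at 0, which is false. Therefore dim E = q − 1 = n − 2, and (ii) holds.

**Step 5. The surface.** For t ∈ E, the curve C_t is connected, contains 0, and is smooth away from 0. So all its irreducible components pass through 0. This gives E ⊂ (Σ ∩ T)^m.

Since dim E ≥ 1, some projection t ↦ t_i has positive rank at a smooth point of E. Hence Σ ∩ T contains a smooth complex curve. Flowing this curve by X gives a smooth surface in Σ. ∎

In either case, the separatrices constructed have analytic branches through 0. A leaf meets a transverse curve in at most countably many points, so there is a continuum of such branches. This completes the proof of Theorem A.

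## 6. Proof of Theorem D

Fix r < r₀. Write x ≈ x′ if x and x′ are joined by a leafwise path in B̄_r, and x ∼ x′ if they are joined by one in B_r. Let Σ_r ⊂ Σ consist of 0 and the ≈-classes that accumulate at 0.

**Preliminaries.** By (H), each leaf L is a closed submanifold of B ∖ {0}. The set L ∩ B̄_r is semianalytic in L, hence locally path connected. So the ≈-classes are open and closed in it.

A class outside Σ_r is therefore compact. For r′ slightly larger than r, it lies in a closed leaf of F|B_{r′}. It thus has a neighbourhood N in its leaf to which (Re) applies with K = B̄_r, and we may assume that N ∩ K is exactly that class. This has two consequences:

* Σ_r is closed.
* For small η, all classes meeting B_η lie in any prescribed neighbourhood of Σ_r.

Every class reaches ∂B_r, by the Remmert–Stein theorem and the maximum principle. Hence Σ_r ≠ {0}.

Suppose the separatrices are transverse to ∂B_r. Then, for small η, so are all classes meeting B_η. These classes are connected manifolds with boundary, so their interiors are connected. Thus transversality implies (N).

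**Proof of part 2.** We extend the leaf relation across Σ×Σ. A similar extension is used in [MV], on compact Kähler manifolds with finitely many separatrices.

Take η and r as in (N), a point b ∈ (Σ_r ∩ B_η) ∖ {0}, and a small transversal T ⊂ B_η at b. The set

Z = (Σ_r ∩ B_η) × (Σ_r ∩ T)

is closed in B_η×T. Suppose ℋ^{2(n+p−1)}(Σ×Σ) = 0, where ℋ denotes Hausdorff measure. Near b, the set Σ is the product of Σ ∩ T with a plaque. Eilenberg's coarea inequality then gives

ℋ^{2n−2}(Z) = 0.

In particular, Σ_r ∩ T is nowhere dense in T. Put

G = {(x,t) ∈ (B_η ∖ Σ_r) × (T ∖ Σ_r) : x ∼ t}.

*G is closed in (B_η×T) ∖ Z.* Let (x,t) ∉ Z be a limit of points of G. One of x and t lies outside Σ_r. Applying (Re) to its class gives x ≈ t. So both points lie outside Σ_r, and x ∼ t by (N).

*G is locally a finite union of graphs of holonomy submersions.* By (Re), G is locally contained in distinct such graphs G₁,…,G_k over a common ball. Holonomy along a path in the open ball B_r shows that each point of G lies on a germ of graph contained in G. That germ must be a germ of some G_i. Hence G meets each connected set G_i ∖ ⋃_{j≠i} G_j in an open and closed subset. It follows that G is locally the union of some of the G_i.

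*The closure of G contains (0,b).* By (N), there are points x ∼ b arbitrarily close to 0. Move b slightly into T ∖ Σ_r, and move x accordingly by holonomy.

By (Sh), the closure of G is analytic of pure dimension n in B_η×T. Let W be its normalization, with projections π to B_η and τ to T. Let E ⊂ W be the analytic set where W is singular, or π is not a local biholomorphism, or τ is not a submersion.

The set E lies over Z, and ℋ^{2n−2}(Z) = 0. So dim E ≤ n − 2. Lemma 1 now shows that F is exact at 0, contradicting (1).

**Proof of part 1.** Suppose there are only countably many separatrices. By Sard's theorem they are all transverse to some sphere ∂B_r, so (N) holds. But Σ×Σ is then a countable union of manifolds of real dimension at most 4p. Since q ≥ 2, we have 4p < 2(n+p−1). This contradicts part 2. ∎

## 7. Examples

**Sharpness for vector fields.** Take the diagonal linear vector field with a eigenvalues equal to 1 and n − a equal to −1, where 0 < a < n. It is completely integrable. The set Σ is the union of the two eigenspaces, and the separatrices are transverse to all spheres.

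Taking a = ⌈n/2⌉ shows that the dimension bound in Theorem D is optimal for every n, and that Theorem A(2) is optimal for n = 3 and n = 4. The limits of leaves that pass through 0 are pairs of lines, parametrized by ℙ^{a−1}×ℙ^{n−a−1}. This family has dimension n − 2, as in Proposition 3.

**Zero linear part.** Theorem A(2) cannot be reduced to linear normal forms. On ℂ³ put s = x₁+x₂+x₃ and

X = ∑ x_i(5x_i − 2s) ∂/∂x_i.

This field has an isolated zero with zero linear part. It has the independent first integrals x₁²x₂x₃(x₂−x₃) and x₁x₂²x₃(x₃−x₁).
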